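# Exponentially long-lived Bloch oscillations of solitons in a tilted nonlinear array

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Driben, Konotop, Meier and Yulin showed that a constant focusing nonlinearity can hold a wave packet together for many Bloch periods in a tilted array of one-dimensional waveguides. We prove that the same equation supports localized Bloch oscillations for exponentially long times. Let $\omega\gg1$ be the ratio of the Bloch frequency to the nonlinear frequency shift. Every input in a certain open set recovers its shape after each of $\mathrm{const}\cdot\omega e^{\sqrt\omega/6}$ periods, with relative error $O(e^{-\sqrt\omega/8})$. To leading order the packet is a sech soliton multiplied by an exact linear Bloch oscillation. We also obtain the balance between nonlinearity, diffraction and gradient, lifetime bounds for imperfect inputs, and lower bounds on the size of the oscillations.

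## Introduction

A wave in a lattice with a linear potential moves periodically because the spectrum is an equidistant ladder. A Kerr nonlinearity couples the rungs, and in a one-dimensional array it usually destroys these Bloch oscillations (BOs) [1]. They are known to survive in integrable lattices [2] and under a suitably modulated nonlinearity [3,4].

Driben, Konotop, Meier and Yulin [5] found another mechanism. If every site carries a continuous coordinate, the nonlinearity can balance diffraction along it. They followed such packets numerically for about 50 periods, and for about 190 at a strong gradient. They also gave an approximate formula, whose width error grew from 5% to 40% in the latter run. Later work treated modulated gradients [6] and showed that the packets emit resonant radiation [7]. To our knowledge, no lower bound on their lifetime has been proved.

Standard averaging does not settle the question, because the continuous spectrum contains waves resonant with the Bloch frequency. Neishtadt's exponential estimates [8] were extended to partial differential equations by Matthies and Scheel [9]. Such estimates use analytic norms, which the conservation laws do not control. Minimizing a modified energy gives long-time stability for numerical schemes with a frequency cutoff [10]. For travelling lattice solitons, Bernier and Faou [11] reached polynomial times and identified the growth of high Sobolev norms as the obstacle to exponential ones.

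Here we prove an exponential lifetime for the full model of Ref. [5], with perturbations that need only lie in $H^1$. Two facts make this possible. A state of nearly minimal modified energy is an analytic localized core plus a small remainder. Short waves cross this core too quickly to be amplified, so the part of the field that can resonate stays small.

## Results

### Model and linear dynamics

The array is described by

$$i\partial_tu_n+\alpha\partial_x^2u_n+\kappa(u_{n-1}+u_{n+1}-2u_n)+\gamma nu_n+g|u_n|^2u_n=0,\tag{1}$$

with $n\in\mathbb Z$, $x\in\mathbb R$ and $\alpha,\kappa,\gamma,g>0$. We work in $H^1=H^1(\mathbb R;\ell^2)$. The cubic term is locally Lipschitz there, so a solution exists as long as its norm stays bounded. We write $|c|$ for the $\ell^2$ norm and $\mathbb E$ for the average over $\theta\in[0,2\pi]$. Inner products are antilinear in the first argument.

Put

$$\beta=2\kappa/\gamma,\quad (Sc)_n=c_{n+1},\quad (Nc)_n=nc_n,\quad L=N+\tfrac\beta2(S+S^{-1}).$$

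Acting on $\hat c(p)=\sum c_ne^{-inp}$, these operators are $S=e^{ip}$, $N=i\partial_p$ and $L=e^{i\beta\sin p}Ne^{-i\beta\sin p}$. Hence $L$ has eigenvalues $m\in\mathbb Z$, with Wannier–Stark eigenvectors $\psi_n^{(m)}=J_{m-n}(\beta)$, and

$$e^{i\theta L}=e^{i\theta N}U_\theta,\quad U_\theta=e^{i\beta[\sin(p+\theta)-\sin p]},\quad e^{-i\theta L}Ne^{i\theta L}=L-\beta\cos(p+\theta).\tag{2}$$

Under $e^{i\gamma tL}$, the centre of a unit vector $c$ oscillates with amplitude $\beta\rho$, where $\rho=|\langle c,Sc\rangle|\le1$. At $g=0$ this motion is accompanied by free spreading in $x$, and a localized input decays like $t^{-1/2}$.

### Long-lived nonlinear oscillations

The lattice profile of our packets is chosen to maximize the mean self-interaction. Define

$$I_n(\theta)=|(e^{i\theta L}c)_n|^2,\qquad q(c)=\mathbb E\sum_nI_n^2,\qquad M=\sup_{|c|=1}q(c).$$

Let $\mathcal C$ be the set of unit maximizers. Fix a reference power $P$ and set

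$$b=\frac{gPM}{4\alpha},\qquad\omega=\frac{\gamma}{\alpha b^2}=\frac{16\alpha\gamma}{(gPM)^2}.\tag{3}$$

The substitution

$$u=b\sqrt{\frac{2\alpha}{gM}}\;e^{-2i\kappa t}e^{i\gamma tL}v(y,\tau),\qquad y=bx,\quad\tau=\alpha b^2t,$$

turns Eq. (1) exactly into

$$iv_\tau+v_{yy}+F(\omega\tau,v)=0,\qquad F(\theta,v)=\frac2MU_\theta^*\big(|(U_\theta v)_n|^2(U_\theta v)_n\big)_{n\in\mathbb Z}.\tag{4}$$

The power $\|u\|_{L^2}^2=P$ corresponds to $\|v\|_{L^2}^2=2$. Linear spreading takes a time $\tau\sim1$, which is of the order of $\omega$ Bloch periods. Constants below may depend on $\beta$, but never on $\omega$ or on the length of a time interval.

**Theorem 1 (lifetime).** *For every $\beta>0$ there are $\omega_0,d_0,a,C>0$ with the following property. For each $\omega\ge\omega_0$ there is a $2\pi$-periodic function $\Psi:\mathbb R\to H^1$ such that every solution of Eq. (4) with*

$$d:=\|v(0)-\Psi(0)\|_{H^1}+e^{-\sqrt\omega/2}\le d_0$$

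*satisfies*

$$\min_{\vartheta}\|v(\tau)-e^{i\vartheta}\Psi(\omega\tau)\|_{H^1}\le Cd^{1/4}\qquad\text{for }0\le\tau\le ad^{-1/3}.\tag{5}$$

*Moreover, $\sup_\theta\|\Psi(\theta)-c\operatorname{sech}\|_{H^1}\to0$ as $\omega\to\infty$, for suitable $c=c_\omega\in\mathcal C$.*

Since $e^{2\pi iL}=1$, all inputs within $e^{-\sqrt\omega/2}$ of $\Psi(0)$ revive at the times $2\pi j/\gamma$, up to a phase and an error $O(e^{-\sqrt\omega/8})$. The number of revivals is at least

$$\mathrm{const}\cdot\omega\exp\left(\frac{2\sqrt{\alpha\gamma}}{3gPM}\right).$$

During this whole time, with a relative error that vanishes as $\omega\to\infty$,

$$u_n(x,t)\simeq b\sqrt{\frac{2\alpha}{gM}}\;e^{i\vartheta(t)}\operatorname{sech}(bx)\,(e^{i\gamma tL}c)_n.\tag{6}$$

The balance condition is thus $g=4\alpha b/(PM)$, and the gradient enters through $M=M(\beta)$. It is linear in $\alpha$, as is, approximately, the numerical optimum found for other inputs in Ref. [5].

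For inputs with a finite second moment in $n$, the energy $\alpha\|u_x\|_{L^2}^2-\frac g2\sum_n\int|u_n|^4dx-\gamma\langle u,Lu\rangle$ is conserved. Its first two terms are $O(\alpha b^2P)$, so $\langle u,Lu\rangle/P$ varies by $O(1/\omega)$. The mean position therefore obeys

$$\langle n\rangle(t)=\mathrm{const}-\beta\operatorname{Re}\big(e^{i\gamma t}\langle c,Sc\rangle\big)+o(1)$$

uniformly over the lifetime.

The next result allows preparation errors that do not shrink with $\omega$. Let $\mathcal G=\{c\operatorname{sech}(\cdot-y_0):c\in\mathcal C,\ y_0\in\mathbb R\}$, and measure distances in $H^1$.

**Theorem 2 (robustness).** *Given $\beta,\varepsilon>0$, there is $d>0$ such that, for all large $\omega$, $\operatorname{dist}(v(0),\mathcal G)\le d$ implies $\operatorname{dist}(v(\tau),\mathcal G)\le\varepsilon$ for $0\le\tau\le d\sqrt\omega/\ln\omega$.*

We must also exclude that $c$ is a single Wannier–Stark state, which would not move. For $c\in\mathcal C$ define the contrast

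$$\Gamma=M^{-1}\,\mathbb E\sum_n(I_n-\mathbb EI_n)^2\in[0,1].$$

**Theorem 3 (size of the oscillations).** *For $\beta\ge1$ and every $c\in\mathcal C$,*

$$M\ge0.319\,\beta^{-1/2},\qquad\Gamma\ge1-M^{-1}\sum_nJ_n(\beta)^4,\qquad\rho^2\ge1-30\beta^{-1/2}.$$

*The bound on $\Gamma$ is positive for $\beta\ge6.5$ and for $1.25\le\beta\le1.5$. It exceeds $1/3$ at $\beta=40$ and tends to $1$ as $\beta\to\infty$.*

These ranges contain the values $\beta=4/3,\,8,\,40,\,400$ corresponding to the gradients of Ref. [5]. For large $\beta$ the amplitude approaches the largest value that linear theory allows. The remaining subsections give the proofs.

### Ground states of the averaged energy

Define gradients by $dH(v)h=2\operatorname{Re}\langle\nabla H,h\rangle$. Equation (4) reads $iv_\tau=\nabla(K+V)$, where

$$K=\|v_y\|_{L^2}^2,\qquad V=-\frac1M\int\sum_n|(U_\theta v)_n|^4dy.$$

Put $H_0=K+\mathbb EV$ and $F_0=\mathbb EF$. Functionals like $q$ occur in diffraction management [12,13], and factorized ground states are known for finite systems of Schrödinger equations [14].

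**Lemma 1.** *The set $\mathcal C$ is nonempty. The minimum of $H_0$ at $\|v\|_{L^2}^2=2$ is $-2/3$. It is attained on $\mathcal G$, whose elements solve $-\phi''+\phi=F_0(\phi)$. If $\|v_j\|_{L^2}^2\to2$ and $H_0(v_j)\to-2/3$, then $\operatorname{dist}(v_j,\mathcal G)\to0$.*

*Proof.* The $U_\theta$ are convolutions with kernels bounded in $\ell^1$. Thus $q$ is shift invariant and $q(c)\le C\|c\|_{\ell^\infty}^2|c|^2$. After shifts and passage to a subsequence, a maximizing sequence has a weak limit $c\ne0$. The Brezis–Lieb lemma [15] gives

$$M=q(c)+\lim q(c_j-c)\le M\big[|c|^4+(1-|c|^2)^2\big].$$

Hence $|c|=1$ and the convergence is strong. Every maximizing sequence therefore approaches $\mathcal C$.

With $f=|v|$,

$$H_0(v)=\int(f'^2-f^4)+\int(|v'|^2-f'^2)+\int\big(f^4-q(v)/M\big).$$

The last two integrands are nonnegative. At $\int f^2=2$ the first integral has minimum $-2/3$, and its nonnegative minimizing sequences converge to $\operatorname{sech}$ in $H^1$ after translation [16]. This gives the minimum. The Lagrange condition $F_0(c)=2c$ gives the differential equation.

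For the sequence $v_j$, normalize and translate so that $f_j\to\operatorname{sech}$. The last two integrals then tend to zero. On bounded intervals write $v_j=f_jn_j$, so that $|v_j'|^2-f_j'^2=f_j^2|n_j'|^2$. It follows that $n_j-n_j(0)\to0$ locally in $H^1$ and that $q(n_j(0))\to M$. The $H^1$ tails of $v_j$ equal those of $f_j$ up to $o(1)$. Thus $v_j-n_j(0)\operatorname{sech}\to0$ in $H^1$, and $n_j(0)$ approaches $\mathcal C$. ∎

### Size of the oscillations: proof of Theorem 3

*The bound on $M$.* A centred probability density $\varrho$ with variance $s^2$ satisfies $\int\varrho(z)(5s^2-z^2)_+dz\ge4s^2$. Cauchy–Schwarz gives the classical bound $\int\varrho^2\ge3/(5\sqrt5\,s)$. We apply it to the histogram of $I_n(\theta)$, whose variance exceeds that of $I_n$ by $1/12$.

Take $\hat c\propto e^{i\beta\sin p}|\cos(p/2)|^\nu$ with $\nu=2\sqrt2\beta-3/2\ge5/4$. Then $\rho=\nu/(\nu+1)$, and $L$ has variance $\nu^2/[4(2\nu-1)]$. The covariance of $L$ and $\cos(p+\theta)$ vanishes because $|\cos(p/2)|^\nu$ is real. By Eq. (2),

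$$\mathbb Es^2=\frac{\nu^2}{4(2\nu-1)}+\frac{\beta^2(1-\rho^2)}2+\frac1{12}\le\frac{\nu+3/2}8+\frac{\beta^2}{\nu+3/2}=\frac\beta{\sqrt2}.$$

Jensen's inequality yields $M\ge3\cdot2^{1/4}/(5\sqrt{5\beta})>0.319\,\beta^{-1/2}$.

*The contrast.* Let $A_j=\sum_nJ_n(\beta)^2J_{n+j}(\beta)^2$. The sequence $\mathbb EI_n$ is a convex combination of translates of $J_n(\beta)^2$. So $\sum(\mathbb EI_n)^2\le A_0$, which gives $\Gamma\ge1-A_0/M$.

Graf's addition formula and Parseval's identity give

$$A_j=\frac1{2\pi}\int_0^{2\pi}J_0\big(2\beta\sin\tfrac\xi2\big)^2\cos j\xi\,d\xi.$$

Using $J_0(z)^2\le\min(1,2/(\pi z))$ [17], we obtain

$$A_0-A_1\le\frac4{\pi^2\beta},\qquad A_0\le\frac{2(1+\ln2\pi\beta)}{\pi^2\beta}.$$

For the second bound, note that $\int_0^{\pi/2}\min(1,\epsilon/\sin s)\,ds$ has $\epsilon$-derivative at most $\ln(2/\epsilon)$. This bound proves the claims at $\beta=40$ and as $\beta\to\infty$.

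The trial vector $(\psi^{(0)}+\psi^{(1)})/\sqrt2$ gives $M\ge A_0/2+A_1$. Hence

$$1-\frac{A_0}M\ge\frac13\Big(1-\frac8{\pi^2\beta M}\Big)>0\qquad\text{for }\beta\ge6.5.$$

For $1.25\le\beta\le1.5$, both $J_0(\beta)$ and $J_1(\beta)$ exceed $1/2$. Then $2A_1\ge4J_0^2J_1^2>\max_nJ_n^2\ge A_0$, so again $M>A_0$.

*The amplitude.* For $c\in\mathcal C$ put $Q(h)=\mathbb E\sum I_n|(U_\theta h)_n|^2$. For $h\perp c$, expand $q(c+zh)\le M|c+zh|^4$ in $z\in\mathbb C$. The first order shows that $Q$ has no cross term between $c$ and $h$. The second order, averaged over $\arg z$, gives $Q(h)\le M|h|^2/2$. Thus $Q(Sc)\le M(1+\rho^2)/2$, or

$$M(1-\rho^2)\le D:=\mathbb E\sum_n(I_{n+1}-I_n)^2.\tag{7}$$

Put $f=e^{-i\beta\sin p}\hat c$ and $f_\xi(p)=\overline{f(p-\xi/2)}f(p+\xi/2)$. For $0<\xi<2\pi$,

$$\hat I(\xi,\theta)=\frac1{2\pi}\int e^{iz\cos(p+\theta)}f_\xi(p)\,dp,\qquad z=2\beta\sin\tfrac\xi2.$$

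Parseval's identity in $\theta$ gives $\mathbb E|\hat I|^2\le W(\xi)\sup_mJ_m(z)^2$, where $W=\frac1{2\pi}\int|f_\xi|^2dp$. The measure $W\,d\xi/2\pi$ has total mass one, and $4\sin^2(\xi/2)$ has mean $2(1-\rho^2)$ under it. Landau's bound $|J_m(z)|\le0.786\,z^{-1/3}$ [18] and Jensen's inequality give

$$D\le0.786^2\beta^{-2/3}\int\big(4\sin^2\tfrac\xi2\big)^{2/3}W\frac{d\xi}{2\pi}\le0.786^2\beta^{-2/3}\big[2(1-\rho^2)\big]^{2/3}.$$

With Eq. (7), $1-\rho^2\le4\cdot0.786^6/(M^3\beta^2)\le30\beta^{-1/2}$. ∎

### The modified energy

From now on a hat denotes the unitary Fourier transform in $y$, and $\langle k\rangle=\sqrt{1+k^2}$. Define

$$\|v\|_{X_\sigma}=\|\langle k\rangle e^{\sigma|k|}\hat v\|_{L^2},\qquad\|v\|_Y=\|v\|_{X_{1.55}}+\|yv\|_{X_{1.55}}.$$

Then $X_0=H^1$. Also $\operatorname{sech}\in Y$, because $1.55<\pi/2$. Fix $R=\|\operatorname{sech}\|_Y+4$.

Consider real Hamiltonians of the form

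$$G=\sum_{j\ge2}\sum_{m\in\mathbb Z}e^{im\theta}\int G_{jm}(\mathbf k,\mathbf l)\big[\hat v(k_1),\dots,\hat v(k_j),\overline{\hat v(l_1)},\dots,\overline{\hat v(l_j)}\big]\,\delta\Big(\sum k_i-\sum l_i\Big)d\mathbf k\,d\mathbf l.$$

The kernels are bounded multilinear forms on $\ell^2$, symmetric in each group of arguments. We require them to be unchanged by a common shift of all wavenumbers. With a norm of the type used in Ref. [19], set

$$[G]_r=\sum_{j,m}r^{2j}\sup_{\mathbf k,\mathbf l}\|G_{jm}\|.$$

Since $U_\theta$ is smooth in operator norm, $[V]_r<\infty$ for all $r$. We need two estimates for this class.

*Gradients.* The Fourier transform of the gradient of one term is bounded by $j\sup\|G_{jm}\|$ times a convolution of $2j-1$ factors $|\hat v(\pm k)|$. We have $\|e^{\sigma|k|}\hat v\|_{L^1}\le\sqrt\pi\|v\|_{X_\sigma}$. By Young's inequality, the associated multilinear map has norm at most $j(2j-1)\pi^{j-1}\sup\|G_{jm}\|$ on $X_\sigma$.

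The map commutes with multiplication of all its arguments by $e^{i\xi y}$. Differentiation at $\xi=0$ gives a Leibniz rule for multiplication by $y$, so the same bound holds on $Y$. In each of these spaces, $\nabla G$ and its derivative are therefore $O([G]_r)$ on the ball of radius $r/2$.

*Brackets.* The bracket $\{G,\chi\}=2\operatorname{Im}\langle\nabla G,\nabla\chi\rangle$ belongs to the class. It contracts one argument, whose wavenumber is fixed by the others. Terms of degrees $2j$ and $2j'$ give a kernel bounded by $2jj'$ times the product of their bounds. Hence

$$[\{G,\chi\}]_r\le\frac{[G]_{r+\epsilon}[\chi]_{r+\epsilon'}}{2\epsilon\epsilon'}.\tag{8}$$

Let $\Phi^s_\chi$ be the flow of $\chi$ at fixed $\theta$. Applying Eq. (8) $n$ times, with radius steps $\epsilon/n$, bounds the $n$th term of the Lie series by $(4[\chi]_r/\epsilon^2)^n[G]_r$. Thus

$$[G\circ\Phi_\chi^s]_{r-\epsilon}\le2[G]_r\qquad\text{if }|s|\le1,\quad[\chi]_r\le\epsilon^2/8.\tag{9}$$

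Put $\Omega=\sum k_i^2-\sum l_i^2$, which is shift invariant when $\sum k_i=\sum l_i$. Split $G=\mathbb EG+G^{\rm lo}+G^{\rm hi}$. The last two parts have $m\ne0$, with $|\Omega|\le\omega/2$ and $|\Omega|>\omega/2$ respectively.

**Lemma 2.** *For large $\omega$ there is a $2\pi$-periodic family $\Phi_\theta$ such that $v=\Phi_{\omega\tau}(w)$ transforms Eq. (4) into*

$$iw_\tau=\nabla H_*(w)+\nabla B(\omega\tau,w),$$

*with the following properties.*

*(a) $\Phi_\theta$ preserves the $L^2$ norm and the momentum $\operatorname{Im}\langle w,w_y\rangle$, and commutes with translations and phase rotations. The functional $H_*-K$ is invariant under these operations and under $w\mapsto e^{i\xi y}w$.*

*(b) On the ball of radius $R$ in each of $H^1$, $X_1$ and $Y$, the maps $\Phi_\theta^{\pm1}-\mathrm{id}$, $\nabla(H_*-H_0)$ and $\nabla(B-V^{\rm hi})$ are $O(1/\omega)$ in that space, together with their first derivatives.*

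*(c) If $\|w\|_{X_1}\le R$, then $\|\nabla B(\theta,w)\|_{H^1}\le Ce^{-\sqrt\omega/2}$.*

*Proof.* We iterate as in Ref. [8], leaving the possibly resonant terms in place. Given a Hamiltonian $K+Z+f$, let $\chi$ have kernels $f^{\rm lo}_{jm}/[i(m\omega-\Omega)]$. Then

$$\omega\partial_\theta\chi+\{\chi,K\}=f^{\rm lo},\qquad[\chi]_r\le2[f]_r/\omega.$$

The map $\Phi^1_\chi$ produces the Hamiltonian $K+Z_++f_+$, where

$$Z_+=Z+\mathbb Ef+f^{\rm hi},\qquad f_+=\int_0^1\{Z+f-(1-s)f^{\rm lo},\chi\}\circ\Phi_\chi^s\,ds.$$

This calculation is valid for $H^1$ solutions. Indeed, in the variable $e^{-i\tau\partial_y^2}v$ the equation is an ordinary differential equation in $H^1$, and $\chi$ becomes a $C^1$ function of $\tau$ with derivative $f^{\rm lo}$.

Start with $Z=0$, $f=V$ and $r=2R+8$. Equations (8) and (9) with $\epsilon=1$ give $[f_+]_{r-2}\le C_1/\omega$. In later steps write $Z=\mathbb EV+V^{\rm hi}+Z'$. The first two terms are bounded at radius $r+1$, so

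$$[f_+]_{r-2\epsilon}\le\frac C\omega\left(\frac1\epsilon+\frac{[Z']_r+[f]_r}{\epsilon^2}\right)[f]_r.$$

Make $n=\lceil\omega^{2/3}\rceil$ steps with $\epsilon=1/n$. By induction, $[Z']\le2C_1/\omega$, the condition in Eq. (9) holds, and each step multiplies $[f]$ by at most $C\omega^{-1/3}\le1/e$. The final remainder obeys $[f]_{2R+4}\le e^{-\omega^{2/3}}$. The norms of all the generators sum to $O(1/\omega)$.

Let $\Phi_\theta$ be the composition of the maps, and put $H_*=K+\mathbb EZ$ and $B=Z^{\rm hi}+f$. The symmetries of the class give (a), and the gradient estimate gives (b).

For (c), let $\Sigma$ be the sum of the moduli of the input wavenumbers in a term of $\nabla Z^{\rm hi}$. The output wavenumber has modulus at most $\Sigma$, so $\omega/2<|\Omega|\le2\Sigma^2$. We may therefore insert the factor $e^{\Sigma-\sqrt\omega/2}\ge1$ in the convolution estimate. This proves (c). ∎

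### States of nearly minimal energy

Define

$$\mathcal S=\{w:\|w\|_{L^2}^2=2,\ \|w\|_{H^1}\le3\},\qquad E(w)=H_*(w)-\inf_{\mathcal S}H_*.$$

Below, $\Pi$ is a Fourier multiplier $\varpi(k/\Lambda)$, where $\varpi$ is smooth, equals one on $[-1,1]$ and vanishes outside $[-2,2]$. The constant $\Lambda$ is chosen separately in the next two lemmas and does not depend on $\omega$.

**Lemma 3.** *Let $\omega$ be large, $w\in\mathcal S$ and $E=E(w)$ sufficiently small. Then $\|w\|_{H^1}<2$ and $|\operatorname{Im}\langle w,w_y\rangle|\le\sqrt{2E}$. With $\lambda=-\frac12\operatorname{Re}\langle\nabla H_*(w),w\rangle$,*

$$\|\nabla H_*(w)+\lambda w\|_{H^{-1}}\le C\sqrt E.\tag{10}$$

*There are also $y_0\in\mathbb R$ and $\phi\in Y$ such that*

$$\|\phi\|_Y\le R-3,\qquad\|w-\phi(\cdot-y_0)\|_{H^1}\le C\sqrt E.\tag{11}$$

*Proof.* We have $|H_*-H_0|\le C/\omega$ on $\mathcal S$. By Lemma 1, after translation, $w=\phi_0+\zeta$ with $\phi_0=c\operatorname{sech}$, $c\in\mathcal C$ and $\|\zeta\|_{H^1}\le\epsilon$. Here $\epsilon$ is as small as we wish if $E$ and $1/\omega$ are small. Since $\|\phi_0\|_{H^1}^2=8/3$, we get $\|w\|_{H^1}<2$. Minimizing $H_*(e^{i\xi y}w)$ over $\xi$ gives the momentum bound.

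The function $h\mapsto E\big(\sqrt2(w+h)/\|w+h\|_{L^2}\big)$ is nonnegative on a fixed ball in $H^1$ and has a uniformly Lipschitz derivative. Taylor's formula with a step of length $\sqrt E$ bounds its derivative at zero by $C\sqrt E$. This is Eq. (10). Lemma 1 also gives $|\lambda-1|\le C(\epsilon+1/\omega)$.

Put $\mathcal R=(\lambda-\partial_y^2)^{-1}$ and $\mathcal D=DF_0(\phi_0)$. Equation (10) becomes

$$\zeta=\mathcal R\big[\mathcal D\zeta+\mathcal N(\zeta)\big]+O_{H^1}(\sqrt E),$$

where

$$\mathcal N(h)=(1-\lambda)\phi_0+F_0(\phi_0+h)-F_0(\phi_0)-\mathcal Dh-\nabla(H_*-H_0)(\phi_0+h).$$

The operator $(1-\Pi)\mathcal R\mathcal D$ has norm $O(\Lambda^{-2})$ on both $H^1$ and $Y$. Fix $\Lambda$ so that both norms are at most $1/4$. Since $|\mathcal D\zeta|\le C\operatorname{sech}^2(y)|\zeta|$, we have $\|\Pi\mathcal R\mathcal D\zeta\|_Y\le C\epsilon$. With $\zeta$ held fixed, consider

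$$\mathcal Th=\Pi\mathcal R\mathcal D\zeta+(1-\Pi)\mathcal R\mathcal Dh+\mathcal R\mathcal N(h).$$

In both spaces, $\mathcal T$ has Lipschitz constant at most $1/2$ on a ball of small fixed radius less than one. Moreover, $\|\mathcal T0\|_Y\le C(\epsilon+1/\omega)$. So $\mathcal T$ has a fixed point $h$ in that ball of $Y$. As $\zeta=\mathcal T\zeta+O_{H^1}(\sqrt E)$, contraction in $H^1$ gives $\|\zeta-h\|_{H^1}\le C\sqrt E$. Take $\phi=\phi_0+h$. ∎

This argument requires neither uniqueness nor nondegeneracy of the maximizers in $\mathcal C$.

### Short waves are not amplified

**Lemma 4.** *Let $\varphi(\tau)$ be piecewise continuous with $\|\varphi(\tau)\|_Y\le C_2$. Let $\mathcal A=(1+\mu)DF(\omega\tau,\varphi)$ with $|\mu|\le1$. There are $\Lambda$ and $C$, depending only on $C_2$ and $\beta$, such that the following holds. If $h(0)$ and $f(\tau)$ have Fourier support in $|k|\ge\Lambda$, the solution of*

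$$ih_\tau+h_{yy}+(1-\Pi)\mathcal Ah=f$$

*satisfies, for every $T$ and $0\le\sigma\le3/2$,*

$$\sup_{[0,T]}\|h\|_{X_\sigma}\le C\Big(\|h(0)\|_{X_\sigma}+\int_0^T\|f\|_{X_\sigma}d\tau\Big).$$

*Proof.* We use the local smoothing estimates of Kenig, Ponce and Vega [20],

$$\big\||\partial_y|^{1/2}e^{i\tau\partial_y^2}h\big\|_{L_y^\infty L_\tau^2}\le C\|h\|_{L^2},\qquad\Big\|\partial_y\int_0^\tau e^{i(\tau-s)\partial_y^2}f\,ds\Big\|_{L_y^\infty L_\tau^2}\le C\|f\|_{L_y^1L_\tau^2},$$

together with the dual of the first. Their proofs rest on Plancherel's theorem in time and apply to $\ell^2$-valued functions.

Let $\Delta_j$ be a partition of unity in $k$ by translates of a smooth bump, supported in $[j-1,j+1]$. Only $|j|\ge\Lambda-1$ occur in $h$. On $[0,T]$ put

$$n_j=\|\Delta_jh\|_{L_\tau^\infty L_y^2}+|j|^{1/2}\|\Delta_jh\|_{L_y^\infty L_\tau^2},\qquad D_j=\|\Delta_jh(0)\|_{L^2}+\|\Delta_jf\|_{L_\tau^1L_y^2}.$$

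The smoothing estimates give

$$n_j\le CD_j+C|j|^{-1/2}\|\Delta_j\mathcal Ah\|_{L_y^1L_\tau^2}.$$

The bound in $Y$ implies $|\Delta_j\varphi(y,\tau)|\le C\langle y\rangle^{-1}e^{-1.55|j|}$. The expression $\mathcal Ah$ is pointwise trilinear in $\varphi,\varphi,h$, with one factor conjugated. Blocks $j_1,j_2,l$ contribute to block $j$ only if $|j_1|+|j_2|\ge\big||j|-|l|\big|-4$. Since $\langle y\rangle^{-2}$ is integrable,

$$n_j\le CD_j+\frac C\Lambda\sum_le^{-1.52\,||j|-|l||}\,n_l.$$

By Schur's test, this matrix is bounded on $\ell^2$ with weight $\langle j\rangle e^{\sigma|j|}$, uniformly for $0\le\sigma\le3/2$. For large $\Lambda$ the Duhamel iteration therefore contracts in the corresponding norm. Minkowski's inequality gives the stated bound. ∎

### The lifetime: proof of Theorem 1

Choose $w_*\in\mathcal S$ with $E(w_*)\le e^{-\sqrt\omega}$. By Lemma 1 we may translate it so that $\|w_*-c_\omega\operatorname{sech}\|_{H^1}\to0$. Set $\Psi(\theta)=\Phi_\theta(w_*)$. Lemma 2(b) then gives the last assertion of the theorem.

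Multiply the given solution by a constant $1+O(d)$ so that $\|v\|_{L^2}^2=2$. This replaces $F$ by $\tilde F=(1+\mu)F$ with $\mu=O(d)$. The function $w=\Phi_{\omega\tau}^{-1}(v)$ satisfies

$$iw_\tau=\nabla H_*(w)+r,\qquad r=\nabla B(\omega\tau,w)+O_{H^1}(d).\tag{12}$$

We have $\|w(0)-w_*\|_{H^1}\le Cd$. Taylor's formula and Eq. (10) at $w_*$ give $E(w(0))\le Cd^2$.

Put

$$\delta=d^{2/3},\qquad T=ad^{-1/3}.$$

We choose $a$ small and then $d_0$ small, so that $T\ge1$. The constants $C$ below do not depend on these choices. Suppose that $w\in\mathcal S$ and $E(w)\le\delta^2$ on an interval $[0,T']$ with $T'\le T$. We shall show that $E(w)\le\delta^2/2$ there.

*Step 1: the core stays in a bounded region.* Lemmas 2 and 3 give

$$v=\varphi+\eta,\qquad\|\varphi(\cdot+y_0(\tau))\|_Y\le R-2,\qquad\|\eta\|_{H^1}\le C\delta,\qquad\|\eta(0)\|_{H^1}\le Cd.$$

The momentum of $v$ is $O(\delta)$. Place the origin at $y_0(0)$. Let $\ell(y)$ be $y$ clipped to $[-1/\delta,1/\delta]$, and put $J=\int\ell|v|^2dy$. Then

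$$|J-2\ell(y_0)|\le2\int|y-y_0||\varphi|^2dy+\frac4\delta\|\eta\|_{L^2}^2\le C.$$

Local conservation of power gives

$$\dot J=2\int_{|y|<1/\delta}\operatorname{Im}\langle v,v_y\rangle\,dy.$$

The crude bound $|\dot J|\le C$ yields $|\ell(y_0)|\le CT\le1/(2\delta)$, so $\ell(y_0)=y_0$. The $H^1$ norm of $v$ on $|y|>1/\delta$ is then $O(\delta)$. The momentum bound now gives $|\dot J|\le C\delta$, whence $|y_0|\le C(1+\delta T)\le C$.

Thus $\|\varphi\|_Y\le C$ and $\|\varphi\|_{X_{1.55}}\le R-2$. Since $v$ is uniformly continuous on $[0,T']$, we may take $\varphi$ piecewise constant in time with the same bounds.

*Step 2: the nonanalytic part has size $d$ rather than $\delta$.* Take $\mathcal A$ and $\Pi$ from Lemma 4. Cubic homogeneity gives

$$\tilde F(v)=\mathcal Av-2\tilde F(\varphi)+\mathcal Q,\qquad\|\mathcal Q\|_{H^1}\le C\delta^2.$$

So $h=(1-\Pi)v$ solves

$$ih_\tau+h_{yy}+(1-\Pi)\mathcal Ah=(1-\Pi)\big[2\tilde F(\varphi)-\mathcal A\Pi v\big]-(1-\Pi)\mathcal Q.$$

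The first source is bounded in $X_{3/2}$. Write $h=h_1+h_2$, where $h_1$ has the first source and initial value $(1-\Pi)\varphi(0)$. Lemma 4 gives

$$\|h_1\|_{X_{3/2}}\le CT,\qquad\|h_2\|_{H^1}\le C(d+T\delta^2)\le Cd.$$

Put $v_1=\Pi v+h_1=v-h_2$. Then $v_1-\varphi$ is $O(\delta)$ in $H^1$ and $O(T)$ in $X_{3/2}$. Hölder's inequality gives

$$\|v_1-\varphi\|_{X_1}\le C\delta^{1/3}T^{2/3}=Ca^{2/3}\le1.$$

Therefore $w$ lies within $Cd$ in $H^1$ of $\Phi^{-1}_{\omega\tau}(v_1)$, whose $X_1$ norm is at most $R$. The map $\nabla B$ is uniformly Lipschitz on the $H^1$ ball. Lemma 2(c) and Eq. (12) yield

$$\|r\|_{H^1}\le Cd.\tag{13}$$

*Step 3: the energy stays small.* Conservation of power gives $\operatorname{Im}\langle w,r\rangle=0$. By Eqs. (10) and (13),

$$|\dot E|=2\big|\operatorname{Im}\langle\nabla H_*(w)+\lambda w,r\rangle\big|\le C\delta d.$$

The identity is valid because all terms on the right of Eq. (12), except $-w_{yy}$, are continuous in $H^1$. Thus

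$$E\le Cd^2+CT\delta d=C(\delta+a)\delta^2\le\delta^2/2.$$

Also $\|w\|_{H^1}<2$ by Lemma 3, so $w$ cannot leave $\mathcal S$. By continuity, all these bounds hold on $[0,T]$.

*Step 4: the profile is reproduced.* Let $\vartheta=\int_0^\tau\lambda\,ds$. Equations (10), (12) and (13) give

$$\|e^{-i\vartheta}w(\tau)-w(0)\|_{H^{-1}}\le C\delta T\le Cd^{1/3}.$$

The part of this difference with $|k|\le\ln(1/d)$ is $O(d^{1/3}\ln^2d)$ in $H^1$. The rest is $O(d^{1.55}+\delta)$ by Eq. (11). Hence $\|w(\tau)-e^{i\vartheta}w_*\|_{H^1}\le Cd^{1/4}$. Applying $\Phi_{\omega\tau}$ and undoing the normalization proves Eq. (5). ∎

### Imperfect inputs: proof of Theorem 2

Let $w=\Phi^{-1}_{\omega\tau}(v)$, and suppose $\|w\|_{H^1}\le3$. In $\nabla V^{\rm hi}$, some input has $|k|>\sqrt\omega/6$. Estimating that factor in $L^2$ gives $\|\nabla V^{\rm hi}\|_{L^2}\le C\omega^{-1/2}$. By Lemma 2(b),

$$\dot H_*=\{K,V^{\rm hi}\}+O(\omega^{-1/2}).$$

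On an interval of length at most one starting at $\tau_0$, put

$$z=e^{ik^2\tau}\hat w,\qquad\mathcal F(k)=|z(k,\tau_0)|+\int|z_\tau|\,d\tau.$$

The equation gives $\|\langle k\rangle\mathcal F\|_{L^2}\le C$. Integration by parts in time, where $|m\omega-\Omega|\ge1$, bounds the integral of the bracket by

$$C\sum_m\|V_{2m}\|\int_{|\Omega|>\omega/2}\frac{|\Omega|}{\langle m\omega-\Omega\rangle}\mathcal F(k_1)\mathcal F(k_2)\mathcal F(l_1)\mathcal F(l_2).$$

The integration is over $k_1+k_2=l_1+l_2$, where $\Omega=2\xi\xi'$ with $\xi=k_1-l_1$ and $\xi'=k_1-l_2$.

By symmetry we may assume $|\xi'|\le|\xi|$, and then $|\xi|>\sqrt\omega/2$. The integral of the fraction over $\xi'$ is at most $C|\xi|\ln|\xi|$, uniformly in $m$. Young's inequality bounds the whole expression by

$$C\int_{|\xi|>\sqrt\omega/2}|\xi|\ln|\xi|\int\mathcal F(k)^2\mathcal F(k-\xi)^2dk\,d\xi\le C\frac{\ln\omega}{\sqrt\omega}.$$

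Consequently

$$|H_0(w(\tau))-H_0(w(0))|\le C(1+\tau)\frac{\ln\omega}{\sqrt\omega}.$$

For $\tau\le d\sqrt\omega/\ln\omega$, the power and $H_0$ thus stay within $O(d)+o(1)$ of $2$ and $-2/3$. If $d$ is small and $\omega$ is large, Lemma 1 keeps $w$ within $\min(\varepsilon,1)/2$ of $\mathcal G$. This preserves the assumed norm bound. Since $v-w=O(1/\omega)$, the theorem follows. ∎

## Conclusions

A constant Kerr nonlinearity sustains localized BOs in the model of Ref. [5] for a number of periods exponential in $\sqrt{\alpha\gamma}/(gP)$, at fixed $\kappa/\gamma$. The proof keeps all the resonant radiation. Throughout this time the packet retains the linear Bloch period and reproduces its shape with exponential accuracy. Inputs prepared with a small fixed error stay near the family (6) for at least a constant times $\omega^{3/2}/\ln\omega$ periods.

The result has the following limits.

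- The threshold $\omega_0$ comes partly from compactness and is not explicit.
- The exponential bound requires exponentially accurate preparation, and we do not claim that the exponent $\sqrt\omega/6$ is optimal.
- The theorems concern packets near Eq. (6), and do not describe the particular broad inputs simulated in Ref. [5].
- Persistence is proved for every $\beta$, but nonzero contrast only in the ranges of Theorem 3. The bound on the centre's amplitude is informative only for $\beta>900$.

An upper bound on the lifetime, and the fate of the packet after it has radiated appreciably, remain open.
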